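\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[left=3.3cm,right=3.3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\B}{\mathrm B}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\sg}{\varepsilon}
\newcommand{\bd}{\mathrm{BD}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\hold}{\mathrm C}
\newcommand{\lebe}{\mathrm L}
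\newcommand{\sobo}{\mathrm W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ln}{\mathscr L^{n}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\ex}{\mathbf e}
\newcommand{\rsym}{\mathbb R^{n\times n}_{\mathrm{sym}}}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Partial regularity on BD by mollification]{A short proof of partial regularity for\\ symmetric quasiconvex functionals on BD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \textsc{Gmeineder}'s theorem that local $\bd$-minimisers of strongly symmetric quasiconvex functionals of linear growth are partially $\hold^{1,\alpha}$-regular. The excess decay comes from inserting the Taylor polynomial of a mollification of the minimiser into the Caccioppoli inequality. No harmonic comparison map is constructed and no blow-up limit is taken. Nor do we need a trace or embedding theorem for $\bd$, or any elliptic theory beyond the interior $\lebe^{2}$-estimate for smooth maps.
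\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aims and scope}
Let $\Omega\subset\R^{n}$ be open, $n\geq 2$, and write $\sg(v):=\frac12(\D v+\D v^{\top})$ for the symmetric gradient of $v\colon\Omega\to\R^{n}$. Models of plasticity lead to functionals
\[
F[v]:=\int_{\Omega}f(\sg(v))\dif x
\]
whose integrand $f\colon\rsym\to\R$ has \emph{linear growth}: for some $L>0$,
\begin{equation}\label{eq:LG}\tag{LG}
|f(z)|\leq L(1+|z|)\qquad\text{for all }z\in\rsym.
\end{equation}
By \textsc{Ornstein}'s Non-Inequality \cite{Orn}, such energies do not control $\D v$ in $\lebe^{1}$. Minimisers are therefore sought in the space $\bd$ of integrable maps $u$ whose distributional symmetric gradient $\E u$ is a finite measure. Their partial regularity under a quasiconvexity hypothesis is the main theorem of \textsc{Gmeineder} \cite{G21}. The purpose of this paper is to prove that theorem by elementary means.

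\subsection{Symmetric quasiconvexity and local minimality}
Put $V(z):=\sqrt{1+|z|^{2}}-1$ and $Q:=(0,1)^{n}$.

\begin{definition}
A continuous $g\colon\rsym\to\R$ is \emph{symmetric quasiconvex} if
\[
g(z)\leq\int_{Q}g(z+\sg(\varphi))\dif x\qquad\text{for all }z\in\rsym,\ \varphi\in\hold_{c}^{\infty}(Q;\R^{n}).
\]
We call $f$ \emph{strongly symmetric quasiconvex} with constant $\ell>0$ if $f-\ell V$ is symmetric quasiconvex.
\end{definition}

Let $\E u=\mathscr Eu\,\Ln+\E^{s}u$ be the Lebesgue decomposition of $\E u$, and let $f^{\infty}(z):=\limsup_{t\searrow0}tf(z/t)$. On a Lipschitz set $U\Subset\Omega$ with outer unit normal $\nu$, the relaxed functional with boundary datum $u$ is (cf.\ \textsc{Rindler} \cite{Rin})
\[
\overline F_{u}[v;U]:=\int_{U}f(\E v)+\int_{\partial U}f^{\infty}\big(\operatorname{Tr}(u-v)\odot\nu\big)\dif\mathscr H^{n-1},
\]
where
\[
\int_{U}f(\E v):=\int_{U}f(\mathscr Ev)\dif x+\int_{U}f^{\infty}\Big(\frac{\mathrm d\E^{s}v}{\mathrm d|\E^{s}v|}\Big)\dif|\E^{s}v|.
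\]
As in \cite{G21}, a map $u\in\bd_{\loc}(\Omega)$ is a \emph{local $\bd$-minimiser} if $\overline F_{u}[u;U]\leq\overline F_{u}[v;U]$ for all such $U$ and all $v\in\bd(U)$. We shall only use competitors that agree with $u$ near $\partial U$, for which the boundary term vanishes:
\begin{equation}\label{eq:min}
\int_{\B}f(\E u)\leq\int_{\B}f(\E(u+\varphi))\qquad\text{for all balls }\B\Subset\Omega\text{ and all }\varphi\in\bd_{c}(\B).
\end{equation}
The subscript $c$ indicates compact support.

\subsection{Context and earlier proofs}
Since the work of \textsc{Evans} \cite{Ev}, partial regularity for quasiconvex integrals has usually been derived from a Caccioppoli inequality together with a comparison of the minimiser with a solution of the linearised system. At linear growth the comparison is the hard part. We know of two ways to carry it out.

The first was introduced for $\bv$ by \textsc{Gmeineder \& Kristensen} \cite{GK19}, adapted to $\bd$ in \cite{G21}, and extended to other operators by \textsc{B\"arlin \& Ke\ss ler} \cite{BK} and \textsc{Franceschini} \cite{Fr}. One solves the linearised Dirichlet problem on a well-chosen ball. In \cite{G21} this takes \textsc{Van Schaftingen}'s fractional embedding \cite{VS}, a Fubini-type theorem on spheres, \textsc{Ekeland}'s principle, and $\sobo^{1,q}$- and $\sobo^{2,p}$-theory up to the boundary.

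The second is due to \textsc{Irving, Li \& Rai\c{t}\u{a}} \cite{ILR}, who treat all constant rank operators and $x$-dependent integrands of class $\hold^{2}$. They prove a Poincar\'e--Sobolev inequality for $V$ with a gain of integrability \cite[Thm.~C]{ILR}. This makes the $\A$-harmonic approximation method available and, as they remark, the blow-up method as well. For the symmetric gradient alone their inequality would be easier to obtain, but the gain of integrability and the approximation or compactness step would still be part of the argument.

For \emph{convex} integrands there is an older method, due to \textsc{Anzellotti \& Giaquinta} \cite{AG}, related to that of \textsc{Schoen \& Simon} \cite{SS} and carried over to $\bd$ by \textsc{Gmeineder} \cite{G20}. It compares the energy of a minimiser with that of its mollification by Jensen's inequality, and so has been regarded as tied to convexity \cite[Sec.~1.3]{G21}. We take from it the idea of mollifying, but we never compare these two energies.

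\subsection{Main result}
We write $(\E u)_{x,r}:=\E u(\B(x,r))/\Ln(\B(x,r))$. Given $f\in\hold^{2}(\rsym)$ and $M>0$, we denote by
\begin{equation}\label{eq:omega}
\omega(t):=\sup\big\{|f''(z)-f''(z')|\colon\ |z|,|z'|\leq M+3,\ |z-z'|\leq t\big\}
\end{equation}
the local modulus of continuity of $f''$.

\begin{theorem}[Partial regularity of $\bd$-minimisers]\label{thm:main}
Let $f\colon\rsym\to\R$ be
\begin{enumerate}
\item\label{h:a} of class $\hold^{2}$,
\item\label{h:b} of linear growth \eqref{eq:LG}, and
\item\label{h:c} strongly symmetric quasiconvex with constant $\ell$.
\end{enumerate}
For each $M>0$ there is $\varepsilon_{M}=\varepsilon_{M}(n,\ell,L,M,\omega)>0$ with the following property. If $u\in\bd_{\loc}(\Omega)$ is a local $\bd$-minimiser and the ball $\B=\B(x_{0},R)\Subset\Omega$ satisfies
\begin{equation}\label{eq:small}
|(\E u)_{x_{0},R}|<M,\qquad\fint_{\B}|\mathscr Eu-(\E u)_{x_{0},R}|\dif x+\frac{|\E^{s}u|(\B)}{\Ln(\B)}<\varepsilon_{M},
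\end{equation}
then $u\in\hold^{1,\alpha}(\B(x_{0},\frac R2);\R^{n})$ for every $0<\alpha<1$.

Moreover, let $\Omega_{u}$ be the open set of points having a neighbourhood on which $u$ is $\hold^{1,\alpha}$ for all $0<\alpha<1$. Then $\Ln(\Omega\setminus\Omega_{u})=0$ and $\Omega\setminus\Omega_{u}=\Sigma_{u}^{1}\cup\Sigma_{u}^{2}$, where
\begin{align*}
\Sigma_{u}^{1}&:=\Big\{x\in\Omega\colon\ \liminf_{r\searrow0}\Big(\fint_{\B(x,r)}|\mathscr Eu-(\mathscr Eu)_{x,r}|\dif y+\frac{|\E^{s}u|(\B(x,r))}{\Ln(\B(x,r))}\Big)>0\Big\},\\
\Sigma_{u}^{2}&:=\Big\{x\in\Omega\colon\ \limsup_{r\searrow0}|(\E u)_{x,r}|=\infty\Big\}.
\end{align*}
\end{theorem}

This is \cite[Thm.~1.3]{G21}, where in addition $f\in\hold^{2,1}_{\loc}$ and $R$ is small. Partial regularity for $\hold^{2}$-integrands is already contained in \cite{ILR}. Our contribution is the proof.

\begin{remark}[On the constants]\label{rem:constants}
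In \cite{G21} the threshold is written as $\varepsilon_{M}(n,\ell,L,M)$. The local $\hold^{2,1}$-bounds of $f$ enter there tacitly, through the constant called $c(m)L$ in \cite[Lem.~5.1]{G21}. With that convention our threshold has the same dependence, because the estimates of that lemma give Lemma~\ref{lem:shift} below with $0$ in place of $\omega$. Some dependence on $f''$ is necessary, as we show in the appendix.
\end{remark}

Here is the argument. Scale to the unit ball, subtract a linear map from $u$ to obtain $w$ with $(\E w)_{0,1}=0$, and let $\lambda^{2}=\fint V(\E w)$ be the excess. Writing $w^{t}$ for the mollification of $w$ at scale $t$, split
\[
w=(w-w^{\delta})+(w^{\delta}-w^{1/2})+w^{1/2},
\]
where $\delta$ is small but \emph{independent of $\lambda$}. The first term has $V$-integral at most $C\delta\lambda^{2}$. The last has second derivatives of size $C\lambda$, since $\D^{2}w$ is a combination of derivatives of $\E w$.

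The middle term is smooth, and it is bounded by $1$ once $\lambda$ is small in terms of $\delta$. It then takes values where $V$ is quadratic, so its $\lebe^{2}$-norm is at most $C\lambda$ with $C$ independent of $\delta$. It also solves the linearised system up to an error that is $o(\lambda)$ in every $\hold^{k}$-norm. The interior $\lebe^{2}$-estimate therefore bounds its second derivatives by $C\lambda$ too. Hence $w$ is close to the first-order Taylor polynomial of $w^{\delta}$, and the Caccioppoli inequality turns this into excess decay.

Beyond basic measure theory, the proof quotes three textbook facts: quasiconvex functions are convex in each matrix entry, $\sobo^{n+2,2}$ embeds into $\hold^{2}$ on balls, and \textsc{Reshetnyak}'s continuity theorem.

\subsection{Structure of the paper}
Section~\ref{sec:prelims} contains notation and two standard lemmas. Section~\ref{sec:moll} gives the estimates for mollifications of $\bd$-maps, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The appendix, Section~\ref{sec:app}, supports Remark~\ref{rem:constants} and is not used in the proof.

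\section{Preliminaries}\label{sec:prelims}

\subsection{General notation}
Balls are open and $\B_{r}:=\B(0,r)$. Matrices carry the Frobenius norm, linear maps on $\rsym$ carry the operator norm, and $a\odot b:=\frac12(ab^{\top}+ba^{\top})$. A function $h$ is identified with the measure $h\Ln$. For a measure $\mu$ we put $\fint_{\B}\mu:=\mu(\B)/\Ln(\B)$ and $(\mu)_{x,r}:=\fint_{\B(x,r)}\mu$.

For $\phi\in\hold_{c}^{\infty}(\B_{1})$ let $\phi_{t}:=t^{-n}\phi(\cdot/t)$. We fix a mollifier $\rho(y)=\beta(|y|^{2})$ with $0\leq\beta\in\hold_{c}^{\infty}((-1,1))$ and $\int\rho\dif y=1$, and write
\[
w^{t}:=\rho_{t}*w,\qquad w^{0}:=w.
\]

\subsection{Functions of measures and $V$-function estimates}
For a Lipschitz function $g$ and a measure with Lebesgue decomposition $\mu=\mu^{a}\Ln+\mu^{s}$, we set
\[
g(\mu):=g(\mu^{a})\Ln+g^{\infty}\Big(\frac{\mathrm d\mu^{s}}{\mathrm d|\mu^{s}|}\Big)|\mu^{s}|.
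\]
In particular, $V(\mu)=V(\mu^{a})\Ln+|\mu^{s}|$. We use $V$ on every Euclidean space. It is convex, $1$-Lipschitz and increasing in $|z|$. From this and $V(z)=|z|^{2}/(1+\sqrt{1+|z|^{2}})$ one gets, for $t\geq0$,
\begin{equation}\label{eq:V}
\begin{gathered}
\tfrac13\min\{|z|,|z|^{2}\}\leq V(z)\leq\min\{|z|,|z|^{2}\},\\
V(tz)\leq\max\{t,t^{2}\}V(z),\qquad V(z+z')\leq2V(z)+2V(z').
\end{gathered}
\end{equation}
The second line also holds for measures. Applying Jensen's inequality to $\mu^{a}$ and the Lipschitz bound to $\mu^{s}$ gives
\begin{equation}\label{eq:jensen}
V\Big(\int\phi\dif|\mu|\Big)\leq\int\phi\dif V(\mu)\qquad\text{for Borel }\phi\geq0\text{ with }\int\phi\dif x=1.
\end{equation}

For $u\in\bd_{\loc}(\Omega)$ and $\B(x,r)\Subset\Omega$ we use the two excess quantities
\[
\Ex(x,r):=\fint_{\B(x,r)}V(\E u-(\E u)_{x,r}),\qquad\ex(x,r):=\fint_{\B(x,r)}|\E u-(\E u)_{x,r}|.
\]
The second condition in \eqref{eq:small} reads $\ex(x_{0},R)<\varepsilon_{M}$. Since $V(\ex)\leq\Ex$ by \eqref{eq:jensen} and $\ex^{2}=V(\ex)^{2}+2V(\ex)$, we have
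\begin{equation}\label{eq:eE}
\Ex\leq\ex,\qquad\text{and}\qquad\ex\leq2\sqrt{\Ex}\quad\text{if }\Ex\leq1.
\end{equation}
By \eqref{eq:V} and \eqref{eq:jensen},
\begin{equation}\label{eq:mean}
\Ex(x,r)\leq4\fint_{\B(x,r)}V(\E u-z)\qquad\text{for all }z\in\rsym.
\end{equation}
Thus, whenever $\B(y,s)\subset\B(x,r)$,
\begin{equation}\label{eq:nested}
\Ex(y,s)\leq4\Big(\frac rs\Big)^{n}\Ex(x,r),\qquad|(\E u)_{y,s}-(\E u)_{x,r}|\leq\Big(\frac rs\Big)^{n}\ex(x,r).
\end{equation}

\subsection{Auxiliary results}
\textsc{Reshetnyak}'s continuity theorem \cite[Thm.~2.39]{AFP} states the following. If finite vector measures on an open set $U$ satisfy $\nu_{j}\stackrel{*}{\rightharpoonup}\nu$ and $|\nu_{j}|(U)\to|\nu|(U)$, then
\[
\int_{U}G\Big(\frac{\mathrm d\nu_{j}}{\mathrm d|\nu_{j}|}\Big)\dif|\nu_{j}|\to\int_{U}G\Big(\frac{\mathrm d\nu}{\mathrm d|\nu|}\Big)\dif|\nu|
\]
for every continuous function $G$ on the unit sphere. We use it once, in order to test the quasiconvexity inequality with $\bd$-maps.

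\begin{lemma}\label{lem:usc}
Let $g\colon\rsym\to\R$ be Lipschitz, and let $\mu$ be a finite $\rsym$-valued measure with compact support in a ball $\B$. Then
\[
\lim_{t\searrow0}\int_{\B}V(\rho_{t}*\mu)\dif x=\int_{\B}V(\mu),\qquad\limsup_{t\searrow0}\int_{\B}g(\rho_{t}*\mu)\dif x\leq\int_{\B}g(\mu).
\]
\end{lemma}

\begin{proof}
On $\B$, the measures $\nu_{t}:=(1,\rho_{t}*\mu)\Ln$ converge weakly* to $\nu:=(\Ln,\mu)$. We have $|\nu|=\Ln+V(\mu)$, and likewise for $\nu_{t}$. By \eqref{eq:jensen}, $V(\rho_{t}*\mu)\leq\rho_{t}*V(\mu)$, so $|\nu_{t}|(\B)\leq|\nu|(\B)$. Lower semicontinuity of the total variation now gives $|\nu_{t}|(\B)\to|\nu|(\B)$, which is the first claim.

Put $G(s,z):=|s|g(z/|s|)$ for $s\neq0$ and $G(0,z):=g^{\infty}(z)$. This function is positively $1$-homogeneous, and it is upper semicontinuous because $g$ is Lipschitz. On the unit sphere it is thus the decreasing limit of continuous functions $G_{k}$. By \textsc{Reshetnyak}'s theorem,
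\[
\limsup_{t\searrow0}\int_{\B}g(\rho_{t}*\mu)\dif x=\limsup_{t\searrow0}\int_{\B}G\Big(\frac{\mathrm d\nu_{t}}{\mathrm d|\nu_{t}|}\Big)\dif|\nu_{t}|\leq\int_{\B}G_{k}\Big(\frac{\mathrm d\nu}{\mathrm d|\nu|}\Big)\dif|\nu|.
\]
The right-hand side tends to $\int_{\B}g(\mu)$ as $k\to\infty$.
\end{proof}

The next lemma is classical, and it is all the elliptic theory we need.

\begin{lemma}\label{lem:linear}
Let $\A$ be a symmetric linear map on $\rsym$ such that $|\A|\leq\Lambda$ and
\[
\int|\D\varphi|^{2}\dif x\leq\Lambda\int\langle\A\sg(\varphi),\sg(\varphi)\rangle\dif x\qquad\text{for all }\varphi\in\hold_{c}^{\infty}(\R^{n};\R^{n}).
\]
Put $\LL v:=\di(\A\sg(v))$. Then every $v\in\hold^{\infty}(\B_{1/2};\R^{n})$ satisfies
\[
\sup_{\B_{1/4}}|\D^{2}v|\leq C(n,\Lambda)\big(\|v\|_{\lebe^{2}(\B_{1/2})}+\|\LL v\|_{\sobo^{n+1,2}(\B_{1/2})}\big).
\]
\end{lemma}

\begin{proof}
Let $r<s\leq\frac12$, and let $\eta\in\hold_{c}^{\infty}(\B_{s})$ equal $1$ on $\B_{r}$. Integrating the identity
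\[
\langle\A\sg(\eta v),\sg(\eta v)\rangle=\langle\A\sg(v),\sg(\eta^{2}v)\rangle+\langle\A(v\odot\nabla\eta),v\odot\nabla\eta\rangle
\]
yields $\|\D v\|_{\lebe^{2}(\B_{r})}\leq C(\Lambda,r,s)(\|v\|_{\lebe^{2}(\B_{s})}+\|\LL v\|_{\lebe^{2}(\B_{s})})$. Apply this successively to the derivatives of $v$ of order $0,\dots,n+1$, on balls shrinking from $\B_{1/2}$ to $\B_{1/4}$. The embedding $\sobo^{n+2,2}(\B_{1/4})\hookrightarrow\hold^{2}(\overline{\B_{1/4}})$ finishes the proof.
\end{proof}

\section{Mollification estimates for $\bd$-maps}\label{sec:moll}

Although $\E w$ does not control $\D w$, it determines $\D^{2}w$. Indeed, the identity
\begin{equation}\label{eq:second}
\partial_{j}\partial_{l}w_{i}=\partial_{j}(\E w)_{il}+\partial_{l}(\E w)_{ij}-\partial_{i}(\E w)_{jl},
\end{equation}
familiar from linear elasticity, holds for distributions, as one sees by expanding its right-hand side.

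\begin{lemma}\label{lem:moll}
Let $\phi\in\hold_{c}^{\infty}(\B_{1})$ and $k\geq2$. For all $w\in\bd(\B(x,t))$ and $z\in\rsym$,
\[
|\D^{k}(\phi_{t}*w)(x)|\leq C(n,k,\phi)\,t^{1-k}\fint_{\B(x,t)}|\E w-z|.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:second} we may replace $\E w$ by $\E w-z$. Hence each component of $\D^{k}(\phi_{t}*w)$ is a signed sum of three components of $(\D^{k-1}\phi_{t})*(\E w-z)$. Now use $|\D^{k-1}\phi_{t}|\leq Ct^{1-k-n}$.
\end{proof}

Because $\rho$ is radial, the $t$-derivative of $w^{t}$ also involves second derivatives only. To see this, put $\psi(y):=\frac12\int_{|y|^{2}}^{\infty}\beta(s)\dif s$. Then $\psi\in\hold_{c}^{\infty}(\B_{1})$ and $\nabla\psi(y)=-y\rho(y)$, so that
\[
\partial_{t}\rho_{t}=-t^{-n-1}\big(\di(y\rho)\big)(\cdot/t)=t\,\Delta(\psi_{t}).
\]
Consequently,
\begin{equation}\label{eq:heat}
\partial_{t}w^{t}=t\,\Delta(\psi_{t}*w).
\end{equation}

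For $s=0$, the next estimate is a convolution-type Poincar\'e inequality of the kind established in \cite[Sec.~5]{G20}. Formula \eqref{eq:heat} gives a direct proof.

\begin{proposition}\label{prop:conv}
Let $w\in\bd(\B_{1})$ and $0\leq s<t\leq\frac12$. Then, with $C=C(n)$,
\begin{equation}\label{eq:conv}
\int_{\B_{1/2}}V\Big(\frac{w^{t}-w^{s}}{t}\Big)\dif x\leq C\int_{\B_{1}}V(\E w).
\end{equation}
If $s>0$, then also $|w^{t}-w^{s}|\leq Cs^{-n}|\E w|(\B_{1})$ on $\B_{1/2}$.
\end{proposition}

\begin{proof}
Let $s>0$ and $x\in\B_{1/2}$. By \eqref{eq:heat} and Lemma~\ref{lem:moll} with $k=2$ and $z=0$,
\[
|w^{t}(x)-w^{s}(x)|\leq C\int_{s}^{t}\Big(\fint_{\B(x,r)}|\E w|\Big)\dif r.
\]
This gives the pointwise bound. Next, enlarge the range of integration to $(0,t)$ and use \eqref{eq:V}, Jensen's inequality in $r$, and \eqref{eq:jensen}:
\[
V\Big(\frac{w^{t}(x)-w^{s}(x)}{t}\Big)\leq\frac Ct\int_{0}^{t}\Big(\fint_{\B(x,r)}V(\E w)\Big)\dif r.
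\]
Integrating in $x$ and exchanging the order of integration gives \eqref{eq:conv}. The case $s=0$ follows because $w^{s}\to w$ in $\lebe^{1}(\B_{1/2})$ as $s\searrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $f$ satisfies \ref{h:a}--\ref{h:c}, the number $M>0$ is fixed, and $u\in\bd_{\loc}(\Omega)$ satisfies \eqref{eq:min}. Constants may depend on $n,\ell,L,M$ and the modulus $\omega$ from \eqref{eq:omega}. Any further dependence is indicated. As in \cite{GK19,G21}, we work with the shifted integrands
\[
f_{z}(\xi):=f(z+\xi)-f(z)-\langle f'(z),\xi\rangle,\qquad z,\xi\in\rsym,
\]
and we begin with their usual properties.

\begin{lemma}\label{lem:shift}
The integrand $f$ is Lipschitz, and the following hold for $|z|\leq M+2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{s:i} $|f''(z)|\leq C$ and $|f_{z}(\xi)|\leq CV(\xi)$ for all $\xi$.
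\item\label{s:ii} $|f_{z}'(\xi)-f''(z)\xi|\leq\omega(\tau)|\xi|+C\tau^{-1}V(\xi)$ for all $\xi$ and all $0<\tau\leq1$.
\item\label{s:iii} $\int_{\B}V(\E\varphi)\leq C\int_{\B}f_{z}(\E\varphi)$ for all balls $\B$ and all $\varphi\in\bd_{c}(\B)$.
\item\label{s:iv} $\int|\D\varphi|^{2}\dif x\leq C\int\langle f''(z)\sg(\varphi),\sg(\varphi)\rangle\dif x$ for all $\varphi\in\hold_{c}^{\infty}(\R^{n};\R^{n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ is convex, $f$ is symmetric quasiconvex. Thus $A\mapsto f(\frac12(A+A^{\top}))$ is quasiconvex on $\R^{n\times n}$, and hence convex in each entry \cite[Thm.~5.3]{Dac}. By \eqref{eq:LG}, these convex functions of one variable have slopes in $[-L,L]$. Therefore $|f'|\leq nL$.

For $|\xi|\leq1$ we have $|f_{z}'(\xi)-f''(z)\xi|\leq\omega(|\xi|)|\xi|$. Taking $|\xi|=1$ gives $|f''(z)|\leq2nL+\omega(1)$. It follows that $|f_{z}'(\xi)|\leq C\min\{|\xi|,1\}$ for all $\xi$, and \ref{s:i} follows by integration. The same estimate gives \ref{s:ii} for $|\xi|\leq\tau$. For $|\xi|>\tau$, the left-hand side of \ref{s:ii} is at most $C|\xi|$, and $|\xi|\leq3\tau^{-1}V(\xi)$.

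Since $V''(\zeta)\geq(1+|\zeta|^{2})^{-3/2}\operatorname{Id}$, we have $V_{z}(\xi)\geq c|\xi|^{2}$ for $|\xi|\leq1$, with $c=c(M)>0$. By convexity, $V_{z}(\xi)\geq c|\xi|$ for $|\xi|\geq1$, and so $V_{z}\geq cV$. Let $\varphi\in\hold_{c}^{\infty}(\R^{n};\R^{n})$. Rescaling its support into $Q$, and using \ref{h:c} and $\int\sg(\varphi)\dif x=0$, we find
\[
\int f_{z}(\sg(\varphi))\dif x\geq\ell\int V_{z}(\sg(\varphi))\dif x\geq c\ell\int V(\sg(\varphi))\dif x.
\]
For \ref{s:iii}, apply this to the mollifications of $\varphi\in\bd_{c}(\B)$ and use Lemma~\ref{lem:usc}. For \ref{s:iv}, apply it to $s\varphi$, divide by $s^{2}$ and let $s\searrow0$. Then use that, by integration by parts, $2\int|\sg(\varphi)|^{2}\dif x=\int|\D\varphi|^{2}+(\di\varphi)^{2}\dif x$.
\end{proof}

Let $a$ be affine, $z:=\sg(a)$ and $w:=u-a$. As $f$ is Lipschitz, $(f_{z})^{\infty}=f^{\infty}-\langle f'(z),\cdot\rangle$. Also $\E\varphi(\B)=0$ for $\varphi\in\bd_{c}(\B)$. So \eqref{eq:min} can be rewritten as
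\begin{equation}\label{eq:minshift}
\int_{\B}f_{z}(\E w)\leq\int_{\B}f_{z}(\E(w+\varphi))\qquad\text{for all balls }\B\Subset\Omega\text{ and all }\varphi\in\bd_{c}(\B).
\end{equation}

\subsection{The Caccioppoli inequality}
This step is not new. It is the argument of \textsc{Evans} \cite{Ev} as used in \cite{GK19,G21}, with \textsc{Widman}'s hole filling \cite{Wid} and the iteration of \textsc{Giaquinta \& Giusti} \cite{GG}.

\begin{proposition}\label{prop:cacc}
If $\B_{2R}\Subset\Omega$ and $a$ is affine with $|\sg(a)|\leq M+2$, then
\[
\int_{\B_{R}}V(\E(u-a))\leq C\int_{\B_{2R}}V\Big(\frac{u-a}{R}\Big)\dif x.
\]
\end{proposition}

\begin{proof}
Put $z:=\sg(a)$, $w:=u-a$, $I(r):=\int_{\B_{r}}V(\E w)$ and $J:=\int_{\B_{2R}}V(w/R)\dif x$. For $R\leq r<s\leq2R$ choose $\eta\in\hold_{c}^{\infty}(\B_{s};[0,1])$ with $\eta=1$ on $\B_{r}$ and $|\nabla\eta|\leq2/(s-r)$. By Lemma~\ref{lem:shift}\ref{s:iii}, and then \eqref{eq:minshift} with $\varphi=-\eta w$,
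\[
I(r)\leq C\int_{\B_{s}}f_{z}(\E(\eta w))\leq C\int_{\B_{s}}\Big[f_{z}(\E(\eta w))-f_{z}(\E w)+f_{z}\big(\E((1-\eta)w)\big)\Big].
\]
The measure in brackets vanishes on $\B_{r}$. Elsewhere it is at most $CV(\E w)+CV(w/(s-r))$, by Lemma~\ref{lem:shift}\ref{s:i}, \eqref{eq:V} and the product rule $\E(\eta w)=\eta\E w+w\odot\nabla\eta$. Hence
\[
I(r)\leq C_{1}\big(I(s)-I(r)\big)+C_{1}\Big(\frac{R}{s-r}\Big)^{2}J,\qquad\text{so}\qquad I(r)\leq\theta I(s)+\Big(\frac{R}{s-r}\Big)^{2}J
\]
with $\theta:=C_{1}/(C_{1}+1)<1$. Put $q:=\theta^{1/3}$ and iterate along the radii $(2-q^{j})R$, $j=0,\dots,k$. This gives
\[
I(R)\leq\theta^{k}I(2R)+\frac{J}{(1-q)^{2}}\sum_{j<k}\theta^{j}q^{-2j}\leq\theta^{k}I(2R)+\frac{J}{(1-q)^{3}}.
\]
Let $k\to\infty$.
\end{proof}

\subsection{Estimating the second derivatives of the mollification}
We come to the key step. For a general $\bd$-map, the bound on $\D^{2}w^{\delta}$ from Lemma~\ref{lem:moll} blows up as $\delta\searrow0$. For a minimiser, the dependence on $\delta$ can be moved from the constant into the smallness condition.

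\begin{proposition}\label{prop:key}
For every $0<\delta<\frac12$ there is $\lambda_{\delta}\in(0,1]$ with the following property. Suppose that $\B_{1}\Subset\Omega$, that $z:=(\E u)_{0,1}$ satisfies $|z|\leq M+1$, and that $\lambda:=\Ex(0,1)^{1/2}\leq\lambda_{\delta}$. Then $w(x):=u(x)-zx$ satisfies
\[
|\sg(w^{\delta})(0)|\leq1\qquad\text{and}\qquad\sup_{\B_{1/4}}|\D^{2}w^{\delta}|\leq C\lambda,
\]
where $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
By the definition of $\lambda$ and \eqref{eq:eE},
\begin{equation}\label{eq:sizes}
\int_{\B_{1}}V(\E w)\leq C\lambda^{2},\qquad|\E w|(\B_{1})\leq C\lambda.
\end{equation}

\emph{Step 1. Linearisation.} Let $\varphi\in\hold_{c}^{\infty}(\B_{1};\R^{n})$. Adding $s\varphi$ to $w$ does not change $\E^{s}w$. So, by \eqref{eq:minshift}, the function $s\mapsto\int_{\B_{1}}f_{z}(\mathscr Ew+s\sg(\varphi))\dif x$ is minimal at $s=0$. Since $f_{z}'$ is bounded and continuous, we may differentiate under the integral. This gives the Euler--Lagrange equation $\di f_{z}'(\mathscr Ew)=0$ (cf.\ \cite{Anz,GK24}). With $\A:=f''(z)$, it reads
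\begin{equation}\label{eq:EL}
\di(\A\E w)=\di\mu\quad\text{in }\mathscr D'(\B_{1}),\qquad\mu:=\big(\A\mathscr Ew-f_{z}'(\mathscr Ew)\big)\Ln+\A\E^{s}w.
\end{equation}
By Lemma~\ref{lem:shift}\ref{s:i}, \ref{s:ii} and \eqref{eq:sizes},
\begin{equation}\label{eq:mu}
|\mu|(\B_{1})\leq C\Big(\omega(\tau)+\frac\lambda\tau\Big)\lambda\qquad\text{for all }0<\tau\leq1.
\end{equation}

\emph{Step 2. Choice of $\lambda_{\delta}$.} Consider the smooth map $v:=w^{\delta}-w^{1/2}$ on $\B_{1/2}$. By \eqref{eq:EL}, it satisfies
\[
\LL v:=\di(\A\sg(v))=\di\big((\rho_{\delta}-\rho_{1/2})*\mu\big).
\]
Letting all derivatives fall on the kernels, we get $\|\LL v\|_{\sobo^{n+1,2}(\B_{1/2})}\leq C_{\delta}|\mu|(\B_{1})$. Moreover, $\sg(w^{\delta})=\rho_{\delta}*\E w$, and Proposition~\ref{prop:conv} bounds $v$ pointwise. By \eqref{eq:sizes} and \eqref{eq:mu}, after enlarging $C_{\delta}$,
\[
|\sg(w^{\delta})(0)|+\sup_{\B_{1/2}}|v|\leq C_{\delta}\lambda,\qquad\|\LL v\|_{\sobo^{n+1,2}(\B_{1/2})}\leq C_{\delta}\Big(\omega(\tau)+\frac\lambda\tau\Big)\lambda.
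\]
Choose first $\tau$ and then $\lambda_{\delta}$ in $(0,1]$ so that $C_{\delta}(\omega(\tau)+\lambda_{\delta}/\tau)\leq1$. Then
\begin{equation}\label{eq:three}
|\sg(w^{\delta})(0)|\leq1,\qquad\sup_{\B_{1/2}}|v|\leq1,\qquad\|\LL v\|_{\sobo^{n+1,2}(\B_{1/2})}\leq\lambda.
\end{equation}

\emph{Step 3. Conclusion.} From here on no constant depends on $\delta$. Since $|v|\leq1$, \eqref{eq:V} and \eqref{eq:conv} with $(s,t)=(\delta,\frac12)$ give
\[
\int_{\B_{1/2}}|v|^{2}\dif x\leq3\int_{\B_{1/2}}V(v)\dif x\leq C\lambda^{2}.
\]
Lemma~\ref{lem:linear} applies to $\A$ by Lemma~\ref{lem:shift}\ref{s:i} and \ref{s:iv}. Together with \eqref{eq:three}, it yields $|\D^{2}v|\leq C\lambda$ on $\B_{1/4}$. By Lemma~\ref{lem:moll} and \eqref{eq:sizes}, also $|\D^{2}w^{1/2}|\leq C\lambda$ there. As $w^{\delta}=v+w^{1/2}$, the proposition follows.
\end{proof}

\subsection{Excess decay}
We now combine the three preceding propositions.

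\begin{proposition}\label{prop:decay}
There are a constant $C_{*}$ and, for each $0<\sigma\leq\frac18$, a number $\gamma(\sigma)\in(0,1]$ such that for all balls $\B(x,r)\Subset\Omega$,
\[
|(\E u)_{x,r}|\leq M+1\ \text{ and }\ \Ex(x,r)\leq\gamma(\sigma)\qquad\Longrightarrow\qquad\Ex(x,\sigma r)\leq C_{*}\sigma^{2}\Ex(x,r).
\]
\end{proposition}

\begin{proof}
Passing from $u$ to $r^{-1}u(x+r\,\cdot)$ preserves \eqref{eq:min}, the means and the excess, so we may assume $\B(x,r)=\B_{1}$. Put $\delta:=\sigma^{n+3}$ and $\gamma(\sigma):=\lambda_{\delta}^{2}$, and let $z,w,\lambda$ be as in Proposition~\ref{prop:key}. By that proposition, the Taylor polynomial $a(y):=w^{\delta}(0)+\D w^{\delta}(0)y$ satisfies
\[
|z+\sg(a)|\leq M+2,\qquad|w^{\delta}-a|\leq C\sigma^{2}\lambda\quad\text{on }\B_{2\sigma}.
\]
We use, in turn, \eqref{eq:mean}, Proposition~\ref{prop:cacc} for the affine map $y\mapsto zy+a(y)$, \eqref{eq:V}, and \eqref{eq:conv} with $(s,t)=(0,\delta)$:
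\begin{align*}
\Ex(0,\sigma)&\leq4\fint_{\B_{\sigma}}V(\E(w-a))\leq C\fint_{\B_{2\sigma}}V\Big(\frac{w-a}{\sigma}\Big)\dif y\\
&\leq\frac{C}{\sigma^{n}}\,\frac{\delta}{\sigma}\int_{\B_{1/2}}V\Big(\frac{w-w^{\delta}}{\delta}\Big)\dif y+C\sup_{\B_{2\sigma}}\frac{|w^{\delta}-a|^{2}}{\sigma^{2}}\\
&\leq C\Big(\frac{\delta}{\sigma^{n+1}}+\sigma^{2}\Big)\lambda^{2}=2C\sigma^{2}\,\Ex(0,1).\qedhere
\end{align*}
\end{proof}

\subsection{Iteration and conclusion}
The iteration is the usual one. We run it twice, so that $\varepsilon_{M}$ does not depend on $\alpha$.

\begin{corollary}\label{cor:iteration}
There is $\varepsilon_{M}>0$ such that, if $\B(x_{0},R)\Subset\Omega$ satisfies \eqref{eq:small}, then
\[
\ex(x,r)\leq C_{\alpha}\Big(\frac rR\Big)^{\alpha}\qquad\text{for all }x\in\B(x_{0},\tfrac R2),\ 0<r\leq\tfrac R2,\ 0<\alpha<1.
\]
\end{corollary}

\begin{proof}
Fix $\sigma\in(0,\frac18]$ with $C_{*}\sigma^{2}\leq\frac14$, and then $\kappa\in(0,1]$ with $\kappa^{2}\leq\gamma(\sigma)$ and $4\sigma^{-n}\kappa\leq\frac12$. Put $\varepsilon_{M}:=2^{-n-2}\kappa^{2}$ and $r_{k}:=\sigma^{k}R/2$, and let $x\in\B(x_{0},\frac R2)$. By \eqref{eq:eE} and \eqref{eq:nested}, $\Ex(x,r_{0})\leq\kappa^{2}$ and $|(\E u)_{x,r_{0}}|\leq M+\frac12$.

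Suppose that $\Ex(x,r_{j})\leq4^{-j}\kappa^{2}$ for $j=0,\dots,k$. Then $\ex(x,r_{j})\leq2^{1-j}\kappa$ for these $j$, and \eqref{eq:nested} gives, for $r_{k+1}\leq r\leq r_{k}$,
\begin{equation}\label{eq:induction}
|(\E u)_{x,r}|\leq M+\tfrac12+\sigma^{-n}\sum_{j=0}^{k}\ex(x,r_{j})\leq M+1,\qquad\Ex(x,r)\leq4\sigma^{-n}\Ex(x,r_{k})\leq4^{-k}.
\end{equation}
In particular, Proposition~\ref{prop:decay} applies on $\B(x,r_{k})$ and gives $\Ex(x,r_{k+1})\leq4^{-k-1}\kappa^{2}$. By induction, \eqref{eq:induction} holds for every $k\geq0$.

Now let $0<\alpha<1$. Choose $\vartheta\in(0,\frac18]$ with $C_{*}\vartheta^{2}\leq\vartheta^{2\alpha}$, and then $k$ with $4^{-k}\leq\gamma(\vartheta)$. By \eqref{eq:induction} and Proposition~\ref{prop:decay}, $\Ex(x,\vartheta r)\leq\vartheta^{2\alpha}\Ex(x,r)$ for all $r\leq r_{k}$. Since $\Ex(x,r)\leq1$ for $r\leq r_{0}$, it follows that
\[
\sup_{0<r\leq r_{0}}r^{-2\alpha}\Ex(x,r)=\sup_{\vartheta r_{k}\leq r\leq r_{0}}r^{-2\alpha}\Ex(x,r)\leq(\vartheta r_{k})^{-2\alpha}=C_{\alpha}R^{-2\alpha}.
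\]
The claim follows from \eqref{eq:eE}.
\end{proof}

It remains to read off H\"older continuity from the growth of the derivatives of the mollifications. This is a classical device, cf.\ \textsc{Trudinger} \cite{Tru}. Here it yields the full gradient at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:small} with $\varepsilon_{M}$ from Corollary~\ref{cor:iteration}. Let $0<\alpha<1$ and $\B':=\B(x_{0},\frac R2)$. By \eqref{eq:heat}, Lemma~\ref{lem:moll} with $k=2,3$ and $z=(\E u)_{x,t}$, and the corollary,
\[
|\D^{2}u^{t}(x)|+|\partial_{t}\D u^{t}(x)|\leq C\,\frac{\ex(x,t)}{t}\leq Kt^{\alpha-1}\qquad\text{for }x\in\B',\ 0<t\leq\tfrac R2,
\]
where $K=C_{\alpha}R^{-\alpha}$. Hence $\D u^{t}$ converges uniformly on $\B'$ as $t\searrow0$. Since $u^{t}\to u$ in $\lebe^{1}(\B')$, the map $u$ has a $\hold^{1}$-representative on $\B'$, and $|\D u-\D u^{t}|\leq Kt^{\alpha}/\alpha$. For distinct $x,y\in\B'$ take $t:=\frac12|x-y|<\frac R2$. Then
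\[
|\D u(x)-\D u(y)|\leq\frac{2K}{\alpha}t^{\alpha}+Kt^{\alpha-1}|x-y|\leq\frac{4K}{\alpha}|x-y|^{\alpha}.
\]
This proves the first assertion.

For the second, note that $|(\E u)_{x,r}-(\mathscr Eu)_{x,r}|\leq\fint_{\B(x,r)}|\E^{s}u|$. So $\ex(x,r)$ is at most twice the quantity in the definition of $\Sigma_{u}^{1}$. If $x\notin\Sigma_{u}^{1}\cup\Sigma_{u}^{2}$, choose $M>\limsup_{r\searrow0}|(\E u)_{x,r}|$. Then \eqref{eq:small} holds on some ball centred at $x$, and thus $x\in\Omega_{u}$. Conversely, a point near which $u$ is $\hold^{1}$ lies in neither $\Sigma_{u}^{1}$ nor $\Sigma_{u}^{2}$. Finally, both sets are $\Ln$-null by the Lebesgue differentiation theorem for Radon measures.
\end{proof}

\subsection{Remarks and extensions}
Lemma~\ref{lem:usc} asserts only upper semicontinuity, which matches the $\limsup$ in the definition of $f^{\infty}$. We therefore never need $f^{\infty}$ to be a limit in the directions of $\E^{s}u$. For this reason the structure theorem of \textsc{De Philippis \& Rindler} \cite{DPR}, invoked in \cite{G21}, plays no role here.

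The proof also applies to $\R^{N}$-valued $\bv$-minimisers of strongly quasiconvex integrals, the setting of \cite{GK19}. One replaces $\E$, $\sg$ and $\odot$ by $\D$, $\D$ and $\otimes$, and Lemma~\ref{lem:moll} then holds without \eqref{eq:second}. We make no claim about the general constant rank operators of \cite{ILR}, for which an identity like \eqref{eq:second} need not exist.

\section{Appendix: The dependence of $\varepsilon_{M}$ on $f''$}\label{sec:app}

We show that no threshold depending on $n,\ell,L,M$ alone can work, even for smooth convex integrands. \textsc{\v{S}ver\'ak \& Yan} \cite{SY} constructed a smooth, uniformly convex $G\colon\R^{5\times3}\to\R$ such that the Lipschitz map
\[
v(x)=\frac{x\otimes x}{|x|}-\frac{|x|}{3}\operatorname{Id},\qquad x\in\R^{3},
\]
solves $\di G'(\D v)=0$. Here $\R^{5}$ is identified with the trace-free symmetric $3\times3$ matrices. The map $v$ is not $\hold^{1}$ near $0$. Let $n=8$ and put $u(x,y):=(0,v(x))$ for $(x,y)\in\R^{3}\times\R^{5}$.

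\begin{proposition}
There are $\ell,L>0$ such that, for every small $\delta>0$, the map $\delta u$ is a local $\bd$-minimiser on $\B_{1}$ for some $f_{\delta}\in\hold^{\infty}(\rsym)$ satisfying \ref{h:b} and \ref{h:c} with these constants.
\end{proposition}

For $\delta u$, both quantities in \eqref{eq:small} are $O(\delta)$ uniformly over all balls, while the origin is a singular point. This justifies the last sentence of Remark~\ref{rem:constants}.

\begin{proof}
Write $z\in\rsym$ in blocks according to $\R^{3}\times\R^{5}$, and put $g(z):=G(2z_{21})+|z_{11}|^{2}+|z_{22}|^{2}$. Then $g''\geq2\ell\operatorname{Id}$ for some $\ell>0$. The field $g'(\sg(u))$ depends on $x$ only, has vanishing diagonal blocks, and has lower left block $G'(\D v)$. Hence it is divergence-free. Subtracting an affine function from $g$ preserves this, so we may assume $g(0)=0$ and $g'(0)=0$.

Fix $K>\|\sg(u)\|_{\lebe^{\infty}}$ and put $h(z):=\delta^{2}g(z/\delta)-\ell V(z)$. Then $h''\geq\ell\operatorname{Id}$, and $|h'|\leq1$ on $\{|z|\leq3K\delta\}$ if $\delta$ is small. The supremum of the tangent planes of $h$ at the points of this ball is convex and $1$-Lipschitz, and it equals $h$ on the ball. Let $h_{s}$ be its mollification at scale $s$. Choose $\chi\in\hold_{c}^{\infty}(\{|z|<2K\delta\};[0,1])$ with $\chi=1$ on $\{|z|\leq K\delta\}$, and put $H:=\chi h+(1-\chi)h_{s}$. As $s\searrow0$, we have $H\to h$ in $\hold^{2}(\{|z|\leq2K\delta\})$, while $H=h_{s}$ outside this set. So, for small $s$, the function $H$ is smooth and convex with $|H(z)|\leq1+|z|$. Thus $f_{\delta}:=H+\ell V$ is convex and non-negative, and satisfies \ref{h:b} and \ref{h:c} with $L=1+\ell$. Moreover, $f_{\delta}'(\sg(\delta u))=\delta g'(\sg(u))$ is divergence-free.

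Take a competitor on a Lipschitz set $U\Subset\B_{1}$ and extend it by $\delta u$ to a map $w$ on $\R^{n}$. Then $\varphi:=w-\delta u\in\bd_{c}(\B_{1})$, and the boundary term in $\overline F_{\delta u}[w;U]$ is $\int_{\partial U}f_{\delta}(\E w)$, by the trace theorem in $\bd$ \cite[Ch.~II]{Tem}. We now use convexity with the Euler--Lagrange equation, then the convergence $\sg(u^{t})\to\sg(u)$ in $\lebe^{1}(\B_{1})$, and then Jensen's inequality. As $t\searrow0$,
\begin{align*}
\int_{\B_{1}}f_{\delta}(\sg(\delta u))\dif x&\leq\int_{\B_{1}}f_{\delta}(\sg(\delta u+\varphi^{t}))\dif x\\
&=\int_{\B_{1}}f_{\delta}(\sg(w^{t}))\dif x+o(1)\leq\int_{\B_{1}}f_{\delta}(\E w)+o(1).
\end{align*}
Cancelling the integrals over $\B_{1}\setminus\overline U$ gives $\overline F_{\delta u}[\delta u;U]\leq\overline F_{\delta u}[w;U]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

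\bibitem{Anz} G.~Anzellotti, \emph{The Euler equation for functionals with linear growth}, Trans. Amer. Math. Soc. 290 (1985), 483--501.

\bibitem{AG} G.~Anzellotti, M.~Giaquinta, \emph{Convex functionals and partial regularity}, Arch. Ration. Mech. Anal. 102 (1988), 243--272.

\bibitem{BK} M.~B\"arlin, K.~Ke\ss ler, \emph{Partial regularity for $\mathbb A$-quasiconvex functionals}, arXiv:2203.00153.

\bibitem{Dac} B.~Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed., Springer, 2008.

\bibitem{DPR} G.~De Philippis, F.~Rindler, \emph{On the structure of $\mathscr A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{Ev} L.~C.~Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Ration. Mech. Anal. 95 (1986), 227--252.

\bibitem{Fr} F.~Franceschini, \emph{Partial regularity for $BV^{\mathcal B}$ minimizers}, arXiv:2310.20002.

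\bibitem{GG} M.~Giaquinta, E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

\bibitem{G20} F.~Gmeineder, \emph{The regularity of minima for the Dirichlet problem on BD}, Arch. Ration. Mech. Anal. 237 (2020), 1099--1171; arXiv:1804.11123.

\bibitem{G21} F.~Gmeineder, \emph{Partial regularity for symmetric quasiconvex functionals on BD}, J. Math. Pures Appl. 145 (2021), 83--129. Numbering refers to arXiv:1903.08639.

\bibitem{GK19} F.~Gmeineder, J.~Kristensen, \emph{Partial regularity for BV minimizers}, Arch. Ration. Mech. Anal. 232 (2019), 1429--1473.

\bibitem{GK24} F.~Gmeineder, J.~Kristensen, \emph{Quasiconvex functionals of $(p,q)$-growth and the partial regularity of relaxed minimizers}, Arch. Ration. Mech. Anal. 248 (2024), article 80.

\bibitem{ILR} C.~Irving, Z.~Li, B.~Rai\c{t}\u{a}, \emph{Partial regularity for $\mathscr A$-quasiconvex variational problems of linear growth}, arXiv:2604.07538.

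\bibitem{Orn} D.~Ornstein, \emph{A non-inequality for differential operators in the $L_{1}$ norm}, Arch. Ration. Mech. Anal. 11 (1962), 40--49.

\bibitem{Rin} F.~Rindler, \emph{Lower semicontinuity for integral functionals in the space of functions of bounded deformation via rigidity and Young measures}, Arch. Ration. Mech. Anal. 202 (2011), 63--113.

\bibitem{SS} R.~Schoen, L.~Simon, \emph{A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals}, Indiana Univ. Math. J. 31 (1982), 415--434.

\bibitem{SY} V.~\v{S}ver\'ak, X.~Yan, \emph{A singular minimizer of a smooth strongly convex functional in three dimensions}, Calc. Var. Partial Differential Equations 10 (2000), 213--221.

\bibitem{Tem} R.~Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, 1985.

\bibitem{Tru} N.~S.~Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 52--59.

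\bibitem{VS} J.~Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013), 877--921.

\bibitem{Wid} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
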